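\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exponentially Long Phase Locking of a Soliton to an External Traveling Wave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A soliton of the Nonlinear Schr\"odinger equation driven by a weak traveling wave is known to move integrably when radiation is discarded. We prove that this integrability survives in the full equation, with an exponentially small error and for an exponentially long time. Near the Doppler shifted resonance we construct a four-dimensional family of dressed solitons which carries a linear flow and is invariant up to $\exp(-\alpha/\sqrt h)$, where $h$ is the normalized coupling. The constant $\alpha$ is any number below an explicit value, the gap of the radiation spectrum times the distance from the real time axis to the nearest pole of the resonant pendulum orbit. Solutions starting on this family follow the integrable motion up to times $\exp(\alpha/2\sqrt h)$. This includes slow solitons, whose oscillations have negative energy. Perturbed initial data and nonresonant motion are also treated.
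\end{abstract}

\maketitle

\section{INTRODUCTION}

The Nonlinear Schr\"odinger (NLS) equation with a weak external drive has been a test case for soliton perturbation theory since the work of Kaup and Newell \cite{KN}. For a drive in the form of a traveling wave, Cohen \cite{Cohen} showed that the parameters of one soliton obey an integrable Hamiltonian system, provided that radiation is neglected. He found a Doppler shifted resonance, surrounded by periodic oscillations of the soliton amplitude. These oscillations were later examined with collective coordinates and simulations \cite{Mertens}. The steadily traveling solitons of the full equation were continued numerically in \cite{BZ}, and the spectral stability of the soliton at rest was analyzed rigorously in \cite{FSS}. We know of no proof that the oscillating solitons persist in the full equation.

For other perturbations of the NLS equation, reduced soliton dynamics have been justified on times given by a fixed power of the small parameter \cite{FGJS,HZ}. The closest result to ours is that of Bambusi and Maspero \cite{BM}. For a soliton in a weak potential in three dimensions, they proved that the mechanical energy is frozen for times given by an arbitrary power. Their proof uses global dispersive estimates and assumes that there is no resonance at the edge of the continuous spectrum. The one-dimensional cubic NLS equation has such a resonance. There is a second difficulty in our problem. For slow solitons the locked state is a maximum of the reduced energy, while radiation has positive energy, so energy conservation does not confine the motion.

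In this work we show that the integrable motion persists in the full equation for an exponentially long time, with an explicit exponent. We first solve exactly for all harmonics of the soliton oscillation that lie below the continuous spectrum. We then construct a quadratic form, the number of radiation quanta, which the linearized flow conserves with the same exponential accuracy. This form replaces both the energy and the global dispersive estimates. Our time scale is much longer than that of \cite{BM}, but we reach it only for initial data with much less radiation.

Several of the underlying ideas are known in other settings. Exponents determined by complex singularities occur in averaging theory \cite{Averaging}. Exponentially accurate slow manifolds were constructed in \cite{GL,KW}, and the use of an adiabatic invariant to prove their normal stability is developed in \cite{BH}. Our quadratic form is built from a superadiabatic projection \cite{Nenciu}, obtained by a transformation of Schrieffer--Wolff type \cite{SW}. The modulation argument goes back to Weinstein \cite{Weinstein}.

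Sec.~\ref{setting} recalls the Hamiltonian reduction and states the results. The dressed solitons are constructed in Sec.~\ref{dressed} and the quadratic form in Sec.~\ref{number}. Persistence is proved in Sec.~\ref{persist}, and nonresonant motion is treated in Sec.~\ref{offres}. Sec.~\ref{physical} gives physical consequences and Sec.~\ref{summary} is a summary.

\section{HAMILTONIAN REDUCTION AND STATEMENT OF THE RESULTS}\label{setting}

The driven equation is
\begin{equation}
i\psi_t+\psi_{xx}+2|\psi|^2\psi=\varepsilon e^{i(kx-\omega t)} .
\end{equation}
A resonance requires $k^2>\omega$ \cite{Cohen}, which we assume. Put $\beta=(k^2-\omega)^{1/2}$ and $\psi=-\beta e^{i(kx-\omega t)}u(\beta^2t,\beta(x-2kt))$. In the new variables, again called $t$ and $x$,
\begin{equation}
iu_t+u_{xx}-u+2|u|^2u=-h,\qquad h=\varepsilon/\beta^3>0 .
\end{equation}
The soliton moves on the flat background $b=h+O(h^3)$, the small root of $b-2b^3=h$. We write $\mu=\sqrt b$ and $u=b+w$, so that
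\begin{equation}\label{eq:w}
w_t=X(w)\equiv i\left[w_{xx}-w+2|b+w|^2(b+w)-2b^3\right].
\end{equation}
Below, $\|\cdot\|$ is the $L^2$ norm and $\langle f,g\rangle=\mathrm{Re}\int f\bar g$. The symplectic form is $\langle if,g\rangle$. Eq.~(\ref{eq:w}) conserves the momentum $\mathcal P=\mathrm{Im}\int\bar ww_x$ and the energy
\[
H=\int\left(|w_x|^2+(1-2b^2)|w|^2-4b^2(\mathrm{Re}\,w)^2-4b|w|^2\mathrm{Re}\,w-|w|^4\right)dx .
\]
It is locally well posed in $H^1$ by the standard theory \cite{Cazenave}. By energy conservation and the Gagliardo--Nirenberg inequality, a solution continues as long as $\|w\|$ stays bounded.

The unperturbed solitons are $U_{\Phi,Y}Q$, where
\begin{equation}
Q(\xi)=A\,\mathrm{sech}A\xi,\qquad (U_{\Phi,Y}f)(x)=e^{i\Phi+i\kappa(x-Y)}f(x-Y).
\end{equation}
They have mass $M=2A$, momentum $\mathcal P=2A\kappa$, velocity $\dot Y=2\kappa$ and frequency
\[
\dot\Phi=\Delta\equiv A^2+\kappa^2-1 .
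\]
In these units the adiabatic Hamiltonian of \cite{Cohen} reads
\begin{equation}\label{eq:Had}
H_{\rm ad}=M+\frac{\mathcal P^2}{M}-\frac{M^3}{12}-2\pi h\,\mathrm{sech}\!\left(\frac{\pi\mathcal P}{M^2}\right)\cos\Phi .
\end{equation}
(The coupling term is printed in \cite{Cohen} with half this coefficient, which only rescales $\varepsilon$.) The Doppler shifted resonance is the circle $\Delta=0$. Its slow branch $\kappa^2<A^2$ and its fast branch $\kappa^2>A^2$ meet at $\kappa^2=A^2$.

Fix a point of this circle with $A>0$ and $\kappa^2\ne A^2$. Near it, in the slow time $s=\mu t$, Eq.~(\ref{eq:Had}) reduces to a pendulum:
\begin{equation}\label{eq:pend}
\varphi_{ss}=\lambda\sin\varphi,\qquad \lambda=\frac{2\pi(A^2-\kappa^2)}{A}\,\mathrm{sech}\frac{\pi\kappa}{2A},\qquad \nu=|\lambda|^{1/2}.
\end{equation}
Its elliptic point is $\varphi_*=\pi$ if $\lambda>0$ and $\varphi_*=0$ if $\lambda<0$. The periodic orbits are labeled by an elliptic modulus $0<\ell<1$. With the complete integrals $K=K(\ell)$ and $K'=K(\sqrt{1-\ell^2})$, they are
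\begin{equation}\label{eq:tau}
\begin{array}{llll}
\text{librations:}& \varphi_s=2\nu\ell\,\mathrm{cn}(\nu s), & \Omega=\pi\nu/2K,& \tau=K'/\nu,\\[2pt]
\text{rotations:}& \varphi_s=\pm(2\nu/\ell)\,\mathrm{dn}(\nu s/\ell),\quad & \Omega=\pi\nu/\ell K,\quad& \tau=\ell K'/\nu .
\end{array}
\end{equation}
Here $\varphi(0)=\varphi_*$, $\Omega$ is the frequency, and $\varphi$ is analytic for $|\mathrm{Im}\,s|<\tau$. In each family $d\Omega/d\ell\neq0$, so we may write the orbit as $\varphi(\theta;\Omega)$ with $\theta=\Omega s$.

Fix one such orbit, with frequency $\Omega_*$ and width $\tau$, and put
\begin{equation}\label{eq:delta}
\delta=e^{-\alpha/\sqrt h},\qquad\text{with any fixed } 0<\alpha<A^2\tau .
\end{equation}
All constants may depend on $A,\kappa,\alpha$ and the orbit, but not on $h$, which is assumed small enough.

\medskip\noindent{\bf Theorem 1.} {\it There are an $h$-independent disc $\mathcal I$ centered at $(\Omega_*,0)$, a velocity $V(I)=2\kappa+O(\mu)$, and a family $S(\theta,y,I)\in H^3$ with the following properties. Here $\theta$ is an angle, $y$ is a translation and $I=(\Omega,J)\in\mathcal I$.

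(i) The linear flow $\dot\theta=\mu\Omega$, $\dot y=V(I)$, $\dot I=0$ solves Eq.~(\ref{eq:w}) up to $\delta$:
\begin{equation}\label{eq:res}
\|X(S)-(\mu\Omega\,\partial_\theta+V\partial_y)S\|\le C\delta .
\end{equation}

(ii) $S$ is within $O(h)$ in $H^3$ of the NLS soliton with squared amplitude $A^2+a$, wave number $\kappa+p/2$, phase $\Phi$ and position $Y=y+O(1)$, where
\[
\Phi=\varphi(\theta;\Omega)+O(\mu),\qquad a+\kappa p=\mu\Omega\varphi_\theta+O(\mu^2),\qquad \kappa a+A^2p=\mu J+O(\mu^2).
\]

(iii) The family is symplectic. The restriction of $H$ to it is Liouville integrable, and its vector field differs from that of (i) by $O(\delta)$ in $L^2$.}

\medskip\noindent{\bf Theorem 2.} {\it There are $c,C>0$ with the following property. Let $I_0$ lie in the disc concentric with $\mathcal I$ of half its radius. Let $w(0)\in H^1$ and $d=\|w(0)-S(\theta_0,y_0,I_0)\|\le c\mu$. Then the solution of Eq.~(\ref{eq:w}) exists for
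\begin{equation}\label{eq:T}
|t|\le T=\frac{c}{d+\sqrt\delta},
\end{equation}
and on this interval there are $\theta(t),y(t),I(t)$ such that
\begin{align}
\|w(t)-S(\theta(t),y(t),I(t))\|&\le C\,[d+\delta(1+|t|)],\label{eq:r}\\
|I(t)-I_0|&\le C\mu^{-1}\Lambda(t),\label{eq:I}\\
|\theta(t)-\theta_0-\mu\Omega_0t|+|y(t)-y_0-V(I_0)t|&\le C(\mu^{-1}+|t|)\Lambda(t),\label{eq:angles}
\end{align}
where $\Lambda(t)=d+(1+|t|)(d^2+\delta)$.}

\medskip
In particular, take $d=0$ and apply Theorem 2 with an exponent $\alpha'\in(\alpha,A^2\tau)$. The resulting exact solution satisfies
\begin{equation}\label{eq:shadow}
\|w(t)-S(\theta_0+\mu\Omega_0t,\;y_0+V(I_0)t,\;I_0)\|\le Ce^{-(\alpha'-\alpha)/\sqrt h}\qquad\text{for } |t|\le e^{\alpha/2\sqrt h}.
\end{equation}
Thus the angles, as well as the integrals, follow the integrable motion for an exponentially long time.

Away from the resonance the exponential is replaced by a power.

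\medskip\noindent{\bf Theorem 3.} {\it Let $A>0$ and $\kappa$ be such that $\Delta\neq0$, and let $n_*$ be the least integer with $n_*|\Delta|\ge A^2$. There are a family $S(\theta,y,I)$, with $I$ in a fixed disc centered at $0$, and functions $\varpi(I)$, $V(I)$, such that $S(\theta,y,0)$ is within $O(h)$ of the soliton with parameters $A,\kappa$. Eq.~(\ref{eq:res}) and Theorem 2 hold for this family with $\delta=h^{n_*}$, with $\varpi(I)$ in place of $\mu\Omega$, and with $\mu$ replaced by $1$ elsewhere.}

\section{DRESSED ONE-SOLITON PHASE SPACE: INTEGRABILITY AND RESONANCE}\label{dressed}

We pass to the frame of the soliton by writing
\[
w=U_{\Phi,Y}W,\qquad W=Q+R,\qquad \dot Y=2\kappa+v,\qquad \dot\Phi=\Delta+\sigma+\kappa v .
\]
The background becomes $B=be^{-i\Phi-i\kappa\xi}$. With primes denoting $\partial_\xi$, Eq.~(\ref{eq:w}) is equivalent to
\begin{align}
R_t&=GR-i\sigma Q+vQ'+F,\qquad GR=i\left(R''-A^2R+4Q^2R+2Q^2\bar R\right),\label{eq:R}\\
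F&=-i\sigma R+vR'+i\left(4Q|R|^2+2QR^2+2|R|^2R\right)\nonumber\\
&\quad+i\left(4B|W|^2+2\bar BW^2+4|B|^2W+2B^2\bar W\right).\label{eq:F}
\end{align}

We use two known facts about the real-linear operator $G$.

(G1) Its spectrum is $\{0\}\cup\pm i[A^2,\infty)$. The generalized kernel is spanned by
\[
e_1=iQ,\qquad e_2=Q',\qquad f_1=\partial Q/\partial(A^2),\qquad f_2=i\xi Q/2,
\]
with $Ge_j=0$, $Gf_1=e_1$ and $Gf_2=-e_2$ \cite{Weinstein,Kaup}.

(G2) On the symplectic complement of these four vectors, $\langle iGR,R\rangle$ is equivalent to $\|R\|_{H^1}^2$ \cite{Weinstein}.

Let $P_c$ be the projection onto this complement along the generalized kernel. Let $e_j^*$ and $f_j^*$ be the coordinates in the kernel, which vanish on the complement. In particular,
\[
f_1^*g=2A\langle Q,g\rangle,\qquad f_2^*g=-\tfrac2A\langle iQ',g\rangle .
\]
We look for $R=af_1+pf_2+Z$ with $Z=P_cZ$, periodic in an angle $\theta$ with $\dot\theta=\varpi$. Let $\chi_N$ keep the harmonics $e^{in\theta}$ with $|n|\le N$. We shall solve the system
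\begin{align}
&\sigma=a+e_1^*F,\qquad v=p-e_2^*F,\qquad (\varpi\partial_\theta-G)Z=\chi_NP_cF,\label{eq:fast}\\
&\varpi\Phi_\theta=\Delta+\sigma+\kappa v,\qquad \varpi a_\theta=f_1^*F,\qquad \varpi p_\theta=f_2^*F.\label{eq:slow}
\end{align}
Without $\chi_N$ these are exactly the components of Eq.~(\ref{eq:R}) and the definition of $\sigma$.

The problem is reversible under $(\iota g)(\xi)=\overline{g(-\xi)}$. The vectors $Q,f_1,f_2$ are $\iota$-even, the vectors $e_1,e_2$ are $\iota$-odd, and $G$ anticommutes with $\iota$. Replacing $(R,\Phi)$ by $(\iota R,-\Phi)$ replaces $F$ by $-\iota F$. We work in the class where $\Phi-\varphi_*$ is odd in $\theta$, the functions $a,p,\sigma,v$ are even, and $Z(-\theta)=\iota Z(\theta)$. In this class $F(-\theta)=-\iota F(\theta)$. Hence $e_j^*F$ is even, $f_j^*F$ is odd, and the equations are consistent with the class.

For periodic functions $g=\sum g_ne^{in\theta}$ with values in a Banach space we use the norm
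\[
|g|_\gamma=\sum_ne^{\gamma|n|}\|g_n\| .
\]
For a real Banach space the coefficients lie in its complexification. Bounded multilinear maps are bounded in this norm, uniformly in $\gamma$, and $\chi_N$ has norm one. For real $\theta$,
\begin{equation}\label{eq:tail}
\|(1-\chi_N)g(\theta)\|\le e^{-\gamma(N+1)}|g|_\gamma .
\end{equation}
If $\gamma(N+1)\ge1$, one $\theta$-derivative costs a factor $N+1$. We measure $Z$ in $H^3$ and $F$ in $H^2$.

Now let $\Delta=0$ and $\varpi=\mu\Omega$. Choose $\eta>0$ and $\tau_1<\tau$ with $(A^2-\eta)\tau_1>\alpha$, and put
\begin{equation}\label{eq:N}
\gamma=\Omega_*\tau_1,\qquad N=\left\lfloor\frac{A^2-\eta}{\mu\Omega_*}\right\rfloor .
\end{equation}
This choice has three consequences.
\begin{enumerate}
\item The functions $\cos\varphi$, $\sin\varphi$ and $\varphi_\theta$ of the chosen orbit have finite norm.
\item The factor $e^{-\gamma(N+1)}$, multiplied by any fixed power of $1/\mu$, is $O(\delta)$.
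\item For $\Omega$ near $\Omega_*$ and $|n|\le N$ we have $|n\varpi|\le A^2-\eta/2$. By (G1) and elliptic regularity, $(\varpi\partial_\theta-G)^{-1}\chi_NP_c$ is then bounded from $H^2$-valued to $H^3$-valued functions, uniformly in $\mu$. So are its $\Omega$-derivatives, because $\mu N$ is bounded.
\end{enumerate}

Rescale the unknowns by
\[
a=\mu\tilde a,\quad p=\mu\tilde p,\quad \sigma=\mu\tilde a+\mu^2\sigma_1,\quad v=\mu\tilde p+\mu^2v_1,\quad Z=\mu^2\tilde Z .
\]
Then $F=\mu^2(F_0+\mu F_1)$. The term $F_1$ is a polynomial in $\mu$, $\cos\Phi$, $\sin\Phi$ and the rescaled unknowns, so it is uniformly smooth on bounded sets. With $R_0=\tilde af_1+\tilde pf_2$,
\begin{equation}
F_0=-i\tilde aR_0+\tilde pR_0'+i\left(4Q|R_0|^2+2QR_0^2\right)+iQ^2\left(4e^{-i\Phi-i\kappa\xi}+2e^{i\Phi+i\kappa\xi}\right).
\end{equation}
Since $F_0$ does not contain $(\sigma_1,v_1,\tilde Z)$, Eq.~(\ref{eq:fast}) is a fixed point problem for these unknowns with Lipschitz constant $O(\mu)$. It determines them as smooth functions of $(\Phi,\tilde a,\tilde p,\Omega)$, with bounds on each derivative that are uniform in $\mu$.

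The function $R_0$ is $\iota$-even. The first three terms of $F_0$ are therefore $\iota$-odd and are annihilated by $f_j^*$. For the last term we use $Q''-A^2Q+2Q^3=0$, which gives
\[
\int Q^3\cos\kappa\xi\,d\xi=\frac\pi2(A^2+\kappa^2)s_0,\qquad s_0=\mathrm{sech}\frac{\pi\kappa}{2A}.
\]
At resonance we obtain
\[
f_1^*F_0=2\pi As_0\sin\Phi,\qquad f_2^*F_0=-\frac{2\pi\kappa}{A}s_0\sin\Phi .
\]
Introduce $q_1=\tilde a+\kappa\tilde p$ and $q_2=\kappa\tilde a+A^2\tilde p$. This change is invertible because $A^2\neq\kappa^2$. Eq.~(\ref{eq:slow}) becomes
\begin{equation}\label{eq:pert}
\Omega\Phi_\theta=q_1+\mu g_0,\qquad \Omega\,\partial_\theta q_1=\lambda\sin\Phi+\mu g_1,\qquad \Omega\,\partial_\theta q_2=\mu g_2 .
\end{equation}
Here the $g_j$ are uniformly smooth maps of the unknown functions, with $g_0$ even and $g_1,g_2$ odd in $\theta$. We add the condition that the mean of $q_2$ equal $J$. The periodic unknowns are $\Phi-\varphi(\cdot\,;\Omega_*)$, $q_1$ and $q_2$, normed by $|g|_\gamma+|g_\theta|_\gamma$.

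At $\mu=0$ the solution is $(\varphi,\Omega\varphi_\theta,J)$. The linearization at this solution is invertible if the term with $\cos\varphi$ is dropped, since odd functions have zero mean. That term is compact, so it suffices to check that the kernel is trivial. A kernel element gives an odd periodic solution of
\[
\Omega^2\vartheta_{\theta\theta}=\lambda\,\vartheta\cos\varphi .
\]
This equation has the even solution $\varphi_\theta$ and the odd solution $\varphi_\Omega+\theta\varphi_\theta/\Omega$. The latter is not periodic, so the kernel is trivial. The implicit function theorem now solves Eq.~(\ref{eq:pert}) for $I=(\Omega,J)$ in a fixed disc $\mathcal I$. The solution differs from $(\varphi,\Omega\varphi_\theta,J)$ by $O(\mu)$, and so do its first two $I$-derivatives.

Let $\bar v$ be the mean of $v$, and let $\partial_\theta^{-1}$ denote the primitive with zero mean. Define
\begin{equation}\label{eq:S}
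V=2\kappa+\bar v,\qquad Y=y+\varpi^{-1}\partial_\theta^{-1}(v-\bar v),\qquad S=U_{\Phi,Y}(Q+af_1+pf_2+Z).
\end{equation}
The error in Eq.~(\ref{eq:w}) is exactly
\[
\mathcal R=U_{\Phi,Y}(1-\chi_N)P_cF,
\]
so Eq.~(\ref{eq:tail}) proves part (i) of Theorem 1. Part (ii) follows because $Q+af_1+pf_2$ is the linear Taylor polynomial of the soliton described there.

It is convenient to use $z=(\Phi,Y,a,p)$ as coordinates on the family. At $\mu=0$ the map $(\theta,I)\mapsto(\Phi,q_1,q_2)$ is an embedding. Its Jacobian is $\Omega^{-1}$ times the $\Omega$-derivative of the pendulum energy, which is not zero. After shrinking $\mathcal I$, it remains an embedding for small $\mu$, with uniform $C^2$ bounds on the inverse. Each derivative in $a$ or $p$ thus costs a factor $\mu^{-1}$, whereas $Z=O(\mu^2)$. Denoting the flow of part (i) by $\dot z=\mathcal V(z)$, we have:

(S1) The first and second $z$-derivatives of $S$ are bounded in $L^2$, and in $H^2$
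\[
\partial_zS=U_{\Phi,Y}\left(iQ,\;-Q'-i\kappa Q,\;f_1,\;f_2\right)+O(\mu).
\]

(S2) $X(S)=\mathcal V\cdot\partial_zS+\mathcal R$, with $\|\mathcal R\|+\|\partial_z\mathcal R\|\le C\delta$.

(S3) The derivatives of $(\theta,y,I)$ with respect to $z$ are $O(\mu^{-1})$, and $\partial_IV=O(\mu)$.

By (S1), the matrix $\langle i\partial_kS,\partial_jS\rangle$ is within $O(\mu)$ of a constant invertible matrix, so the family is symplectic. The Hamiltonian field of the restriction of $H$ is the symplectic projection of $X(S)$ onto the tangent space. By (S2) it equals $\mathcal V+O(\delta)$. The restriction of $\mathcal P$ generates the translations in $y$ and commutes with that of $H$. The two fields are independent, since the first has $\dot\theta=\mu\Omega+O(\delta/\mu)\ne0$. This proves part (iii).

\section{AN ALMOST CONSERVED NUMBER OF RADIATION QUANTA}\label{number}

Let $z$ follow $\dot z=\mathcal V(z)$, and let $r=U_{\Phi,Y}\rho$ solve the linearized equation $r_t=X'(S)r$. Put $\boldsymbol\rho=(\rho,\bar\rho)$ and $\Sigma=\mathrm{diag}(1,-1)$. Then
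\begin{equation}\label{eq:lin}
i\boldsymbol\rho_t=(L+L_1)\boldsymbol\rho,\qquad L=\Sigma\mathcal H,\qquad L_1=iv\,\partial_\xi+\Sigma\mathcal M,
\end{equation}
where
\[
\mathcal H=\begin{pmatrix}-\partial_\xi^2+A^2-4Q^2&-2Q^2\\-2Q^2&-\partial_\xi^2+A^2-4Q^2\end{pmatrix}.
\]
The multiplication operator $\mathcal M$ is Hermitian, with entries
\[
\mathcal M_{11}=\mathcal M_{22}=\sigma+4Q^2-4|W+B|^2,\qquad \mathcal M_{12}=2Q^2-2(W+B)^2 .
\]
Both $|v|_\gamma$ and $|\mathcal M|_\gamma$ are $O(\mu)$, and so are their $I$-derivatives.

The operator $-iL$ is the complexification of $G$. On $L^2(\mathbb R;\mathbb C^2)$ we use the indefinite product $[f,g]_\Sigma=(\Sigma f,g)$ and the corresponding adjoint $D^\sharp=\Sigma D^*\Sigma$. The operators $L$ and $L_1$ are $\sharp$-symmetric. We put $P_0=1-P_c$.

\medskip\noindent{\bf Lemma 1.} {\it We have $P_c=P_++P_-$, where $P_\pm$ are $\sharp$-symmetric projections that commute with $L$ and are bounded on $H^{-1}$, $L^2$ and $H^1$. For vectors $\boldsymbol\rho=(\rho,\bar\rho)$, the form $[P_+\boldsymbol\rho,\boldsymbol\rho]_\Sigma$ is equivalent to $\|P_c\boldsymbol\rho\|^2$. For $s>0$,
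\begin{equation}\label{eq:semi}
\|e^{\mp sL}P_\pm\|_{H^j\to H^{j+m}}\le Cs^{-m/2}e^{-(A^2-\eta/4)s},\qquad \|e^{sL}P_0\|_{H^{-1}\to H^1}\le C(1+s),
\end{equation}
where $m=0,1$ and $j,j+m\in\{-1,0,1\}$.}

\medskip\noindent{\it Proof.} By (G2), $(f,g)_{\mathcal H}=(\mathcal Hf,g)$ is an inner product on $P_cH^1$ equivalent to the usual one. The operator $L$ is symmetric for it. By (G1) and elliptic regularity, $L$ maps $P_cH^3$ onto $P_cH^1$. It is therefore self-adjoint there, with spectrum in $\pm[A^2,\infty)$. Let $P_\pm$ be its spectral projections on the two half-lines.

By duality $L$ is an isomorphism from $P_cH^1$ to $P_cH^{-1}$. Interpolation then gives
\[
\big\||L|^{(j-1)/2}f\big\|_{\mathcal H}\asymp\|f\|_{H^j},\qquad j=-1,0,1,\qquad f=P_cf .
\]
The boundedness of $P_\pm$ and the first bound in Eq.~(\ref{eq:semi}) follow from the spectral theorem. The second bound holds because $L^2P_0=0$.

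On the range of $P_c$ we have $[f,g]_\Sigma=(L^{-1}f,g)_{\mathcal H}$, and this range is $\Sigma$-orthogonal to that of $P_0$. Hence $P_\pm^\sharp=P_\pm$ and $[P_+f,f]_\Sigma\asymp\|P_+f\|^2$. Finally, the conjugation $(g_1,g_2)\mapsto(\bar g_2,\bar g_1)$ fixes $\boldsymbol\rho$ and anticommutes with $L$. It follows that $\|P_+\boldsymbol\rho\|=\|P_-\boldsymbol\rho\|$. $\square$

\medskip
Write $P=P_+$, $P^\perp=1-P$ and $D^{\rm off}=PDP^\perp+P^\perp DP$. Let $\mathcal S$ be the Banach algebra of operators that are bounded both from $L^2$ to $H^1$ and from $H^{-1}$ to $L^2$. If $\Xi\in\mathcal S$, then $\partial_\xi\Xi$ and $\Xi\partial_\xi$ are bounded on $L^2$. Operator identities below hold between maps from $H^1$ to $H^{-1}$.

\medskip\noindent{\bf Lemma 2.} {\it Let $|\varsigma|\le A^2-\eta/2$, and let $\Theta=\Theta^{\rm off}$ be bounded on $L^2$. Then
\begin{equation}\label{eq:syl}
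\Xi=\int_0^\infty\left(e^{-s(L+\varsigma)}P\Theta P^\perp e^{sL}-e^{s(L+\varsigma)}P^\perp\Theta Pe^{-sL}\right)ds
\end{equation}
solves $[L,\Xi]+\varsigma\Xi=\Theta$. It satisfies $\|\Xi\|_{\mathcal S}+\|\partial_\varsigma\Xi\|_{\mathcal S}\le C\|\Theta\|$. Moreover, $\partial_\xi^{\rm off}$ is bounded on $L^2$.}

\medskip\noindent{\it Proof.} Each semigroup in Eq.~(\ref{eq:syl}) stands next to the projection for which Eq.~(\ref{eq:semi}) applies. We gain one derivative from the left factor or from the right factor, as needed. The integrand is then bounded in $\mathcal S$ by $C(1+s^{-1/2})(1+s)e^{-\eta s/4}\|\Theta\|$. A $\varsigma$-derivative adds a factor $s$. The equation follows by integrating the $s$-derivative of each of the two terms.

Apply the same differentiation, on smooth vectors, to $e^{-sL}P\partial_\xi P^\perp e^{sL}$ and $e^{sL}P^\perp\partial_\xi Pe^{-sL}$. It shows that $\partial_\xi^{\rm off}$ is given by Eq.~(\ref{eq:syl}) with $\varsigma=0$ and $\Theta=[L,\partial_\xi]^{\rm off}$. The commutator $[L,\partial_\xi]$ is a bounded multiplication operator. $\square$

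\medskip
We now remove the coupling between the ranges of $P$ and $P^\perp$. Let $\Theta(\theta)$ be an off-diagonal, $\sharp$-symmetric trigonometric polynomial of degree at most $N$. Applying Lemma 2 to each harmonic, with $\varsigma=n\varpi$, gives $\Xi(\theta)$ such that
\[
[L,\Xi]-i\varpi\Xi_\theta=\Theta .
\]
Eq.~(\ref{eq:syl}) shows that $\Xi^\sharp=-\Xi$. The substitution $\boldsymbol\rho=e^{\Xi}\mathbf c$ turns Eq.~(\ref{eq:lin}) into $i\mathbf c_t=\tilde L\mathbf c$, where
\begin{equation}
\tilde L=L+\Theta+L_1+\mathcal W,\qquad \mathcal W=\sum_{j\ge1}\left(\frac{\mathrm{ad}^j\Theta}{(j+1)!}+\frac{\mathrm{ad}^jL_1}{j!}\right),\qquad \mathrm{ad}\,D=[D,\Xi].
\end{equation}
Although $L_1$ is unbounded, $[L_1,\Xi]$ is bounded on $L^2$ because $\Xi\in\mathcal S$. The series therefore converges in operator norm. On a ball $|\Theta|_\gamma\le C\mu$, the map $\Theta\mapsto\mathcal W$ vanishes at zero and has Lipschitz constant $O(\mu)$. Its values are $\sharp$-symmetric. By Lemma 2, $|L_1^{\rm off}|_\gamma=O(\mu)$. Hence the equation
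\begin{equation}
\Theta=-\chi_N(L_1+\mathcal W)^{\rm off}
\end{equation}
is solved by contraction. The resulting $\Xi$ and its first derivatives in $(\theta,I)$ are $O(\mu)$ in $\mathcal S$ for real $\theta$. What remains of the coupling is
\begin{equation}\label{eq:off}
\tilde L^{\rm off}=(1-\chi_N)(L_1+\mathcal W)^{\rm off},\qquad \|\tilde L^{\rm off}\|_{L^2\to L^2}\le C\delta .
\end{equation}

The number of radiation quanta is defined by
\begin{equation}
\mathcal N_z(r)=[P\mathbf c,\mathbf c]_\Sigma=[\Pi\boldsymbol\rho,\boldsymbol\rho]_\Sigma,\qquad \Pi=e^{\Xi}Pe^{-\Xi},\qquad \rho=U_{\Phi,Y}^{-1}r .
\end{equation}
Its real bilinear form $\mathcal N_z(\cdot,\cdot)$ is bounded on $L^2\times L^2$ and on $H^1\times H^{-1}$. For $r\in H^1$ it has three further properties.

(N1) If $\langle ir,\partial_jS\rangle=0$ for $j=1,\dots,4$, then $\mathcal N_z(r)\asymp\|r\|^2$.

Indeed, (S1) gives $\|P_0\boldsymbol\rho\|\le C\mu\|r\|$. Since $\Pi-P=O(\mu)$ in $\mathcal S$, the claim follows from Lemma 1.

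(N2) $|\partial_z\mathcal N_z(r)|\le C\|r\|^2$.

The dependence through $\Xi$ has bounded derivatives by (S3). The dependence through $U_{\Phi,Y}$ produces the commutators of $\Pi$ with $\Sigma$ and with $\partial_\xi$. The first is bounded. The second is $[P,\partial_\xi]+[\Pi-P,\partial_\xi]$, which is bounded by Lemma 2 and because $\Pi-P\in\mathcal S$.

(N3) $|\mathcal V\cdot\partial_z\mathcal N_z(r)+2\mathcal N_z(r,X'(S)r)|\le C\delta\|r\|^2$.

The expression inside the modulus is the derivative of $[P\mathbf c,\mathbf c]_\Sigma$ along $i\mathbf c_t=\tilde L\mathbf c$. As $\tilde L$ is $\sharp$-symmetric, it equals $-i[(P\tilde L-\tilde LP)\mathbf c,\mathbf c]_\Sigma$. This involves only $\tilde L^{\rm off}$, so Eq.~(\ref{eq:off}) applies.

\section{PERSISTENCE OF THE INTEGRABLE MOTION}\label{persist}

We now prove Theorem 2. We take $t\ge0$, the argument for negative times being the same. Decompose the solution as
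\begin{equation}\label{eq:orth}
w=S(z)+r,\qquad \langle ir,\partial_jS(z)\rangle=0,\quad j=1,\dots,4 .
\end{equation}
By (S1), while $\|r\|\le\mu$, the Jacobian of these conditions in $z$ is within $O(\mu)$ of a constant invertible matrix. By (S3), the domain of $z$ contains a ball with radius of order $\mu$ around the given initial point $z_0$. If $c$ is small, Eq.~(\ref{eq:orth}) therefore has a solution at $t=0$ with
\[
|z(0)-z_0|+\|r(0)\|\le Cd .
\]
Since $w\in C(H^1)\cap C^1(H^{-1})$, it continues to a $C^1$ curve $z(t)$ as long as $\|r\|<\mu$ and $I$ stays away from the boundary of $\mathcal I$. We work on such an interval within $[0,T]$ and show that neither condition can fail.

Put $\zeta=\dot z-\mathcal V(z)$. By (S2),
\begin{equation}\label{eq:rt}
r_t=X'(S)r+\mathsf n+\mathcal R-\zeta\cdot\partial_zS,\qquad |\mathsf n|\le C(|r|^2+|r|^3),
\end{equation}
where $\mathsf n$ is the nonlinear remainder. Differentiating (S2) gives
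\[
X'(S)\partial_jS=\mathcal V\cdot\partial_z\partial_jS+(\partial_j\mathcal V)\cdot\partial_zS+\partial_j\mathcal R .
\]
We also have $\langle iX'(S)r,g\rangle=-\langle ir,X'(S)g\rangle$. With these two identities, the time derivative of Eq.~(\ref{eq:orth}) becomes
\[
\sum_k\left(\langle i\partial_kS,\partial_jS\rangle-\langle ir,\partial_k\partial_jS\rangle\right)\zeta_k=\langle i(\mathsf n+\mathcal R),\partial_jS\rangle-\langle ir,\partial_j\mathcal R\rangle .
\]
Therefore
\begin{equation}\label{eq:zeta}
|\zeta|\le C(\|\mathsf n\|+\delta).
\end{equation}
Properties (N2) and (N3), with Eqs.~(\ref{eq:rt}) and (\ref{eq:zeta}), give
\[
\left|\frac{d}{dt}\mathcal N_z(r)\right|\le C\|r\|\left(\|\mathsf n\|+\delta\right).
\]
By (N1) we conclude that
\begin{equation}\label{eq:growth}
\|r(t)\|\le C\left(d+\delta t+\int_0^t\|\mathsf n\|\,dt'\right).
\end{equation}

It remains to bound $\mathsf n$ using only the $L^2$ norm of $r$. Let $m(t)=\sup_{[0,t]}\|r\|$. By Eqs.~(\ref{eq:rt}) and (\ref{eq:zeta}),
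\[
\|r_t-ir_{xx}\|\le C(\|r\|+\|\mathsf n\|+\delta).
\]
On a subinterval of $[0,t]$ of length at most one, put $\mathcal Y=\|r\|_{L^8_tL^4_x}+\|r\|_{L^6_tL^6_x}$. H\"older's inequality bounds the integral of $\|\mathsf n\|$ over this subinterval by $C(\mathcal Y^2+\mathcal Y^3)$. The Strichartz estimate for the free equation \cite{Cazenave} bounds $\mathcal Y$ by the initial $L^2$ norm plus the $L^1_tL^2_x$ norm of $r_t-ir_{xx}$. Thus
\[
\mathcal Y\le C\left(m+\delta+\mathcal Y^2+\mathcal Y^3\right).
\]
The quantity $\mathcal Y$ grows continuously from zero with the length of the subinterval, so $\mathcal Y\le C(m+\delta)$. Summing over subintervals,
\begin{equation}\label{eq:nl}
\int_0^t\|\mathsf n\|\,dt'\le C(1+t)\,(m(t)+\delta)^2 .
\end{equation}

Put $m_*(t)=d+\delta(1+t)$. Eqs.~(\ref{eq:growth}) and (\ref{eq:nl}) give $m(0)\le C_1d$ and
\[
m\le C_1\left[m_*+(1+t)(m+\delta)^2\right],
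\]
with $C_1$ independent of $c$. For $t\le T$ we have $(1+t)m_*\le d+c+2\delta+2c^2$. If $c$ and $h$ are small, the bound $m\le3C_1m_*$ therefore implies $m\le2C_1m_*$. By continuity the latter holds throughout, which is Eq.~(\ref{eq:r}).

For $t\le T$ we have $m_*^2\le C(d^2+\delta)$. Eqs.~(\ref{eq:zeta}) and (\ref{eq:nl}) then give
\[
|z(0)-z_0|+\int_0^t|\zeta|\,dt'\le C\Lambda(t).
\]
By (S3), each of $\dot I$, $\dot\theta-\mu\Omega$ and $\dot y-V(I)$ is $O(|\zeta|/\mu)$. Integrating the first gives Eq.~(\ref{eq:I}). Integrating the other two, and using $\partial_IV=O(\mu)$, gives Eq.~(\ref{eq:angles}).

Finally, $m_*$ and $\Lambda$ are at most $C(d+\sqrt\delta)\le 2Cc\mu$ on $[0,T]$. For small $c$, $\|r\|$ stays below $\mu/2$ and $I$ stays well inside $\mathcal I$. In particular $\|w\|$ is bounded. The solution and its decomposition therefore continue up to $t=T$, and Theorem 2 is proved.

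\section{MOTION AWAY FROM THE RESONANCE}\label{offres}

To prove Theorem 3 we solve Eqs.~(\ref{eq:fast}) and (\ref{eq:slow}) without rescaling. Choose $N=n_*-1$, and choose $\eta>0$ with $N|\Delta|\le A^2-\eta$. Take $e^\gamma=c_0/b$, where $c_0$ is a small constant independent of $h$. Write $\Phi=\theta+\vartheta$ with $\vartheta$ odd and periodic. For bounded $|\vartheta|_\gamma$ we have $|B|_\gamma\le Cc_0$. The parameters $I=(\bar a,\bar p)$, $|I|<c_0$, are the means of $a$ and $p$.

We regard $F$ as the unknown, with $F(-\theta)=-\iota F(\theta)$ and $|F|_\gamma\le C_0c_0$. It determines the other quantities in the following order:
\begin{gather*}
\varpi=\Delta+\bar a+\kappa\bar p+\mathrm{mean}\,(e_1^*F-\kappa e_2^*F),\\
a=\bar a+\varpi^{-1}\partial_\theta^{-1}f_1^*F,\qquad p=\bar p+\varpi^{-1}\partial_\theta^{-1}f_2^*F,
\end{gather*}
then $\sigma$, $v$ and $Z$ from Eq.~(\ref{eq:fast}), and last
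\[
\vartheta=\varpi^{-1}\partial_\theta^{-1}(\Delta+\sigma+\kappa v-\varpi).
\]
For small $c_0$ we have $|\varpi|\ge|\Delta|/2$ and $N|\varpi|\le A^2-\eta/2$, so all these maps are uniformly smooth.

Every term of Eq.~(\ref{eq:F}) either contains $B$ or is at least quadratic in $(\sigma,v,R)$. Substitution into Eq.~(\ref{eq:F}) therefore maps the ball into itself, for a suitable $C_0$, with Lipschitz constant $O(c_0)$. Its fixed point satisfies $|F|_\gamma+|\partial_IF|_\gamma=O(c_0)$ and has bounded second $I$-derivatives. At $I=0$ the same contraction with $\gamma=0$ gives $F=O(h)$, and by uniqueness it has the same fixed point. This gives the stated distance to the soliton.

Define $S$ by Eq.~(\ref{eq:S}). The map $(\theta,I)\mapsto(\Phi,a,p)$ is $O(c_0)$-close to the identity in $C^1$. The factor in Eq.~(\ref{eq:tail}) is now $(b/c_0)^{n_*}=O(h^{n_*})$. Hence (S1) holds with $O(c_0)$ in place of $O(\mu)$, and (S2) holds with $\delta=h^{n_*}$. The derivatives in (S3), and $\partial_I\varpi$, are bounded. Also $|v|_\gamma$ and $|\mathcal M|_\gamma$ are $O(c_0)$, with bounded $I$-derivatives.

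Secs.~\ref{number} and \ref{persist} use $\mu$ only as a smallness parameter, in the size of the domain of $z$, and through (S3). They therefore apply with the fixed constant $c_0$ in its place. This proves Theorem 3.

\section{PHYSICAL CONSEQUENCES}\label{physical}

In the twin-core fiber model of \cite{Cohen}, the variable $t$ is the propagation distance. It was proposed there to amplify a pulse by letting it perform half an oscillation about the resonance. By Theorem 1(ii), a libration with $J=0$ takes the amplitude between the values
\[
A\pm\frac{A\nu\ell}{|A^2-\kappa^2|}\sqrt h+O(h).
\]
Eq.~(\ref{eq:shadow}) shows that, in the lossless model, a dressed pulse repeats this cycle exponentially many times before radiation can affect it. This holds on both the slow and the fast branch.

Since $K'>\pi/2$, the exponent $\alpha=\pi A^2/2\nu$ is admissible for every libration. For a soliton at rest in the frame of Eq.~(\ref{eq:w}) we have $A=1$ and $\nu=\sqrt{2\pi}$. Each of its librations thus lasts at least until
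\[
t=\exp\sqrt{\frac{\pi}{32h}}
\]
once $h$ is small enough. Smaller librations have larger exponents, because $K'\sim\ln(4/\ell)$ as $\ell\to0$.

The exponent has a simple interpretation. The first harmonic of the oscillation that reaches the continuous spectrum has frequency close to $A^2$, and analyticity bounds its size by approximately $e^{-A^2\tau/\sqrt h}$. For fast rotations, setting $|\Delta|\simeq\mu\Omega$ in Eq.~(\ref{eq:tau}) formally turns this into
\[
\left(\frac{\nu^2h}{4\Delta^2}\right)^{A^2/|\Delta|},
\]
which matches the power in Theorem 3. We expect $A^2\tau$ to be the true exponent of the radiated amplitude, but we have not proved a lower bound.

The long lifetime requires a well prepared pulse. An undressed soliton placed on the background has $d=O(h)$, for which Theorem 2 gives a time of order $1/h$, or $h^{-1/2}$ oscillations. An initial error $O(h^j)$ gives a time of order $h^{-j}$. The full exponential time is reached when $d\le\sqrt\delta$.

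\section{SUMMARY}\label{summary}

We have shown that the integrable motion of a soliton in a traveling wave, found in \cite{Cohen} within the adiabatic approximation, is a property of the full driven NLS equation up to an exponentially small error. Every libration and rotation near a nondegenerate resonance belongs to a family of dressed solitons that is invariant up to $\exp(-\alpha/\sqrt h)$, for any $\alpha<A^2\tau$. Exact solutions follow these orbits up to times $\exp(\alpha/2\sqrt h)$, and an initial error $d$ reduces the guaranteed time only to order $1/(d+\sqrt\delta)$. Away from the resonance the invariance error is $O(h^{n_*})$, where $n_*$ is the order of the first harmonic that reaches the continuous spectrum.

The proof does not cover the separatrix, the fixed points themselves, or the point $\kappa^2=A^2$ where the two branches meet. It also leaves open whether an undressed soliton stays locked for an exponentially long time.

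\end{document}
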